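\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,textcomp,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\mumu}{\boldsymbol{\mu}}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of K-polystability for Casagrande--Druel varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheltsov, Duarte Guerreiro, Fujita, Krylov and Martinez-Garcia proved K-polystability of the Casagrande--Druel varieties attached to smooth hypersurfaces of degree $2r$ in $\mathbb{P}^{n-1}$ with $n>r>\frac{n}{2}>1$, and of certain singular degenerations of the Fano threefolds in the families \textnumero 3.9 and \textnumero 4.2.
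We derive all these results from one computation with valuations invariant under $\mathbb{G}_m\rtimes\mumu_2$.
The proof uses no Abban--Zhuang theory, no Zariski decompositions and no induction on the dimension.
We also show that the numerical K-polystability criterion of these authors applies only when the base is a projective space.
\end{abstract}

\maketitle

The ground field is $\mathbb{C}$, and reductive groups may be disconnected.

\section{Introduction}
\label{section:intro}

Fix a smooth Fano variety $V$ of dimension $n-1\geqslant 1$ and a line bundle $L$ with $-K_V\sim_{\mathbb{Q}}aL$ for a rational number $a>1$.
Take any divisor $R\in|2L|$, possibly singular or non-reduced.
The $\mathbb{P}^1$-bundle
$$
\pi\colon Y=\mathbb{P}\big(\mathcal{O}_V\oplus\mathcal{O}_V(L)\big)\to V
$$
has disjoint sections $S^-$ and $S^+$ with $S^+\sim S^-+\pi^*(L)$.
Blowing up the subscheme $S^+\cap\pi^*(R)$ gives an $n$-dimensional Fano variety $X$, the \emph{Casagrande--Druel variety} of \cite{CDFKM}.
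We write $\theta\colon X\to V$ for the induced conic bundle. Set
\begin{equation}
\label{equation:lambda}
\lambda=\frac{\int_0^1t(a-t)^{n-1}dt}{2\int_0^1(a-t)^{n-1}dt}=\frac{a^{n+1}-(a+n)(a-1)^n}{2(n+1)(a^n-(a-1)^n)}.
\end{equation}
Since $(a-t)^{n-1}$ is positive and decreasing on $[0,1]$, we have $0<\lambda<\frac14$.

Our aim is to give a short proof of the four K-polystability theorems of \cite{CDFKM}, which we number as in the arXiv version.
The first two concern smooth varieties.

\begin{theorem}[{\cite[Theorem 1.9]{CDFKM}}]
\label{theorem:double-spaces}
If $R$ is a smooth hypersurface of degree $2r$ in $V=\mathbb{P}^{n-1}$ and $n>r>\frac{n}{2}>1$, then $X$ is K-polystable.
\end{theorem}

\begin{theorem}[{cf. \cite[Theorem 1.10]{CDFKM}}]
\label{theorem:delta}
Let $R$ be smooth and $n\geqslant 3$. Put $d=L^{n-1}$, and choose $\mu\in\mathbb{Q}$ for which $\mu L$ is very ample.
The variety $X$ is K-polystable whenever
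$$
k_n(a,d,\mu):=\frac{a^{n+1}-(a-1)^{n+1}}{(n+1)(a^n-(a-1)^n)}\,d\mu^{n-2}+\lambda<1.
$$
\end{theorem}

\begin{remark}
In \cite{CDFKM}, three more inequalities are assumed besides $k_n(a,d,\mu)<1$. We do not need them.
The authors note that they found no application of this criterion other than Theorem~\ref{theorem:double-spaces}.
Lemma~\ref{lemma:only-Pn} below shows that there is none.
\end{remark}

The other two theorems concern singular threefolds. They are the input for the description of two components of the K-moduli space in \cite[Section 6]{CDFKM}.

\begin{theorem}[{\cite[Theorem 1.12]{CDFKM}}]
\label{theorem:4-2}
For $V=\mathbb{P}^1\times\mathbb{P}^1$ and $L=\mathcal{O}_V(1,1)$, the threefold $X$ is K-polystable in each of these cases:
\begin{enumerate}
\item $R$ is a sum of two smooth curves in $|L|$ that meet at two distinct points;
\item $R$ is a sum of four distinct lines, two from each ruling;
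\item $R$ is twice a smooth curve in $|L|$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.13]{CDFKM}}]
\label{theorem:3-9}
For $V=\mathbb{P}^2$ and $L=\mathcal{O}_{\mathbb{P}^2}(2)$, the threefold $X$ is K-polystable in each of these cases:
\begin{enumerate}
\item $R$ is a reduced quartic whose singular points, if any, have type $\mathbb{A}_1$ or $\mathbb{A}_2$;
\item $R$ is a sum of two smooth conics tangent to each other at two points;
\item $R$ is a sum of a smooth conic and two distinct tangent lines;
\item $R$ is twice a smooth conic.
\end{enumerate}
\end{theorem}

We deduce all four theorems from the following criterion. For a prime divisor $E$ over $V$, set
$$
\beta_{V,\lambda R}(E)=A_V(E)-\lambda\ord_E(R)-(a-2\lambda)S_L(E),
$$
where $A_V$ is the log discrepancy and $S_L$ is the expected vanishing order (see Section~\ref{section:preliminaries}).

\begin{theorem}
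\label{theorem:criterion}
Let $\Gamma\subset\mathrm{Aut}(V,R)$ be a reductive subgroup.
If $\beta_{V,\lambda R}(E)>0$ for every $\Gamma$-invariant prime divisor $E$ over $V$, then $X$ is K-polystable.
\end{theorem}

The reduction to the pair $(V,\lambda R)$ is due to Mallory \cite{Mallory}.
For smooth $R$, he proved that $X$ is K-polystable if and only if this pair is.
Another proof follows from Wang's general criterion for log Fano pairs with a torus action \cite{Wang}, which allows singularities.
So what we claim as new in Theorem~\ref{theorem:criterion} is its proof.

Here is how the proofs differ.
The variety $X$ carries a fiberwise action of $\mathbb{G}_m$ and an involution $\iota$, which together generate a group $G\cong\mathbb{G}_m\rtimes\mumu_2$.
Except for a few very symmetric threefolds, the paper \cite{CDFKM} works on $X/\iota$, where the torus action is lost.
There it estimates $\delta$-invariants by the method of Abban and Zhuang \cite{AbbanZhuang}, with an induction on $n$ and separate toric computations for nodes and cusps.
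The papers \cite{Mallory,Wang} work with $\mathbb{G}_m$-invariant divisors.
They also use \cite{AbbanZhuang}, and since some invariant divisors have $\beta=0$, they need a further argument to pass from semistability to polystability.

We keep the whole group $G$. Away from two disjoint sections swapped by $\iota$, the variety $X$ is given by $xy=f$, where $f$ is the equation of $R$.
A $G$-invariant valuation $v$ must satisfy
$$
v(x)=v(y)=\tfrac12v(f).
$$
This lets us read off the vanishing orders of all pluri-anticanonical sections from $V$, and Zhuang's theorem \cite{Zhuang}, which the earlier proofs also use, then gives polystability at once.

The idea of combining a torus with a finite symmetry in order to descend to the quotient is due to S\"u\ss{} \cite{Suess}, who applied it to $\alpha$-invariants.
Kim \cite[Section 5]{Kim} uses a similar descent of invariant valuations for certain very symmetric hypersurfaces.
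The identity \eqref{equation:interpolation} below is the usual interpolation of K-stability, cf. \cite{Dervan} and \cite[Proposition 2.13]{ADL}.
The symmetries that we use for tacnodal quartics and for double curves already appear in \cite{CDFKM}.
No result of \cite{CDFKM,Mallory,Wang} is used in our proofs.

Section~\ref{section:preliminaries} states the general results we quote and describes $X$ in coordinates.
Theorems~\ref{theorem:criterion}, \ref{theorem:double-spaces} and \ref{theorem:delta} are proved in Section~\ref{section:criteria}.
The singular threefolds are treated in Sections~\ref{section:4-2} and \ref{section:3-9}.

\section{Preliminaries}
\label{section:preliminaries}

Let $W$ be a Fano variety with klt singularities, let $F$ be a prime divisor over $W$, and let $M$ be an ample line bundle on $W$. One defines
$$
S_M(F)=\frac{1}{\mathrm{vol}(M)}\int_0^\infty\mathrm{vol}(M-uF)\,du,
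\qquad
\beta_W(F)=A_W(F)-S_{-K_W}(F).
$$
The number $S_M(F)$ is homogeneous of degree one in $M$.
A basis of $H^0(W,M)$ is \emph{compatible} with $F$ if every subspace $\{s:\ord_F(s)\geqslant k\}$ is spanned by a part of it.
Let $w_F(M)$ be the sum of the orders $\ord_F(s)$ over such a basis. By \cite[Corollary 3.6]{BlumJonsson},
\begin{equation}
\label{equation:limit}
S_M(F)=\lim_{m\to\infty}\frac{w_F(mM)}{m\,h^0(W,mM)}.
\end{equation}
We use two general facts about K-stability.

\begin{theorem}[{\cite{Fujita,Li}}]
\label{theorem:Fujita-Li}
The variety $W$ is K-semistable if and only if $\beta_W(F)\geqslant 0$ for every prime divisor $F$ over $W$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 4.14]{Zhuang}}]
\label{theorem:Zhuang}
If a reductive group acts on $W$, and $\beta_W(F)>0$ for every invariant prime divisor $F$ over $W$, then $W$ is K-polystable.
\end{theorem}

For instance, there are no invariant divisors over a homogeneous variety.
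This recovers the classical fact that $\mathbb{P}^{n-1}$ and $\mathbb{P}^1\times\mathbb{P}^1$ are K-polystable.

We now describe $X$, cf. \cite[Section 2]{CDFKM}.
Let $f\in H^0(V,2L)$ define $R$, let $x$ be a rational section of $\pi^*(L)$ with divisor $S^+-S^-$, and put $y=f/x$.
Then $y$ is a rational section of $\pi^*(L)$ too.
Let $U\subset V$ be an affine open subset on which $L$ and $K_V$ are trivialized, so that $x$, $y$, $f$ become functions.
Over $U$, the blow up $X\to Y$ is the closure of the graph of $y$. Thus
$$
\theta^{-1}(U)=\big\{x_1y_1=fx_0y_0\big\}\subset U\times\mathbb{P}^1\times\mathbb{P}^1,
\qquad x=\frac{x_1}{x_0},\quad y=\frac{y_1}{y_0}.
$$
The divisors $S_1=\{x=\infty\}$ and $S_2=\{y=\infty\}$ are disjoint sections of $\theta$.
They lie in the smooth locus of $X$ and have local equations $1/x$ and $1/y$, so each has normal bundle $-L$.
Their complement in $\theta^{-1}(U)$ is
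$$
X_U^\circ=\big\{xy=f\big\}\subset U\times\mathbb{A}^2.
$$
The maps $(x,y)\mapsto(\tau x,\tau^{-1}y)$ for $\tau\in\mathbb{G}_m$ and $\iota\colon(x,y)\mapsto(y,x)$ do not depend on the trivialization.
They define an action of $G=\mathbb{G}_m\rtimes\mumu_2$ on $X$ over $V$, and $\iota(S_1)=S_2$.

The variety $X$ is locally a hypersurface, and it is smooth outside the codimension two subset $\{x=y=f=0\}$. Hence it is normal and Gorenstein.
Let $\omega$ be a nowhere vanishing $(n-1)$-form on $U$. The form
$$
\Omega=\omega\wedge\frac{dx}{x}=-\omega\wedge\frac{dy}{y}
$$
has no zeros or poles on the open subsets $\{x\ne0\}$ and $\{y\ne0\}$ of $X_U^\circ$, both isomorphic to $U\times\mathbb{G}_m$.
So it generates the canonical sheaf of $X^\circ_U$. It has simple poles along $S_1$ and $S_2$, whence
$$
-K_X\sim S_1+S_2-\theta^*(K_V).
$$
The divisor $S_1+S_2+\theta^*(L)$ is $\theta$-ample, and it is nef because it is trivial on $S_1$ and $S_2$.
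Adding $(a-1)\theta^*(L)$, we see that $-K_X$ is ample.

\begin{lemma}
\label{lemma:sections}
Put $z_j=x^j$ for $j\geqslant 0$ and $z_j=y^{-j}$ for $j<0$.
For $m\geqslant 1$, the weight decomposition of $H^0(X,-mK_X)$ under $\mathbb{G}_m$ is
$$
H^0(X,-mK_X)=\bigoplus_{j=-m}^{m}H^0\big(V,-mK_V-|j|L\big)\cdot z_j.
$$
\end{lemma}

\begin{proof}
The $z_j$ with $j\in\mathbb{Z}$ form a basis of $\mathcal{O}(X_U^\circ)$ over $\mathcal{O}(U)$.
We have $\ord_{S_1}(z_j)=-j$ and $\ord_{S_2}(z_j)=j$.
So the $z_j$ with $|j|\leqslant m$ form a basis of the module of sections of $m(S_1+S_2)$ over $U$.
Globally, $z_j$ is a rational section of $|j|\theta^*(L)$, so its coefficient is a section of $-mK_V-|j|L$.
\end{proof}

\begin{lemma}
\label{lemma:discrepancy}
Let $F$ be a prime divisor over $X$ whose center $Z$ satisfies $Z\not\subset S_1\cup S_2$ and $\theta(Z)\ne V$.
Then $\ord_F\vert_{\mathbb{C}(V)}=c\ord_E$ for a prime divisor $E$ over $V$ and an integer $c\geqslant1$, and
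$$
A_X(F)\geqslant cA_V(E).
$$
\end{lemma}

\begin{proof}
A divisorial valuation of $\mathbb{C}(X)=\mathbb{C}(V)(x)$ restricts to a divisorial or trivial valuation of $\mathbb{C}(V)$, see \cite[Lemma 4.1]{BHJ}.
In our case the restriction has center $\theta(Z)\ne V$, so it is not trivial. This gives $c$ and $E$.

Choose $U$ that meets $\theta(Z)$. Then $X_U^\circ$ contains the generic point of $Z$.
Hence $A_X(F)=1+\ord_F(\Omega)$ and $A_V(E)=1+\ord_E(\omega)$, where the orders of forms are computed on smooth models containing $F$ and $E$.
Let $t_1,\ldots,t_{n-1}\in\mathbb{C}(V)$ be local coordinates at a general point of $E$ with $E=\{t_1=0\}$. Write
$$
\omega=g\,\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_{n-1}}{t_{n-1}},
$$
so that $g\in\mathbb{C}(V)$ and $\ord_E(g)=A_V(E)$.
The form $\Omega/g$ is a wedge product of logarithmic differentials, so it has at most a simple pole along $F$.
Therefore $A_X(F)\geqslant\ord_F(g)=cA_V(E)$.
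\end{proof}

Lemma~\ref{lemma:discrepancy} applies to every divisor centered in $\mathrm{Sing}(X)$.
So $X$ is a Fano variety with canonical singularities, whatever $R$ is.

\section{K-polystability criteria}
\label{section:criteria}

Everything rests on the following computation.

\begin{proposition}
\label{proposition:main}
Let $F$ be a $G$-invariant prime divisor over $X$.
Then $\ord_F\vert_{\mathbb{C}(V)}=c\ord_E$ for a prime divisor $E$ over $V$ and an integer $c\geqslant 1$, and
$$
\beta_X(F)\geqslant c\,\beta_{V,\lambda R}(E).
$$
\end{proposition}

\begin{proof}
The center $Z$ of $F$ is irreducible and $G$-invariant.
It is not contained in $S_1\cup S_2$, because $\iota$ swaps these disjoint divisors.
A general fiber of $X\setminus(S_1\cup S_2)\to V$ is a single $\mathbb{G}_m$-orbit and $Z\ne X$, so $\theta(Z)\ne V$.
Thus Lemma~\ref{lemma:discrepancy} provides $c$ and $E$ with $A_X(F)\geqslant cA_V(E)$, and it remains to show that
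\begin{equation}
\label{equation:S}
S_{-K_X}(F)=c\Big((a-2\lambda)S_L(E)+\lambda\ord_E(R)\Big).
\end{equation}

Choose $U$ such that $X_U^\circ$ contains the generic point of $Z$.
Since $xy=f$ and $\iota$ swaps $x$ and $y$, we have $\ord_F(x)=\ord_F(y)=\frac c2\ord_E(R)$.
Take $m$ divisible enough that $ma\in\mathbb{Z}$ and $-mK_V\sim maL$, and put $L_j=(ma-|j|)L$ for $|j|\leqslant m$.
For a non-zero $s\in H^0(V,L_j)$, the section $sz_j$ of $-mK_X$ then has order
$$
\ord_F(sz_j)=c\Big(\ord_E(s)+\frac{|j|}{2}\ord_E(R)\Big).
$$
The filtration of $H^0(X,-mK_X)$ by $\ord_F$ is $\mathbb{G}_m$-invariant, so it is the direct sum of its restrictions to the summands in Lemma~\ref{lemma:sections}.
Hence bases of the spaces $H^0(V,L_j)$ compatible with $E$, multiplied by the $z_j$, together form a basis compatible with $F$.
With $h_j=h^0(V,L_j)$, this gives
\begin{equation}
\label{equation:sum}
\frac{w_F(-mK_X)}{m\,h^0(X,-mK_X)}=\frac{c}{\sum_jh_j}\sum_{j=-m}^mh_j\left(\frac{w_E(L_j)}{mh_j}+\frac{|j|}{2m}\ord_E(R)\right).
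\end{equation}

Let $m\to\infty$ and write $t=|j|/m$.
Since $ma-|j|\geqslant m(a-1)\to\infty$, asymptotic Riemann--Roch and \eqref{equation:limit} give, uniformly in $j$,
$$
\frac{h_j}{m^{n-1}}=\frac{L^{n-1}}{(n-1)!}(a-t)^{n-1}+o(1),
\qquad
\frac{w_E(L_j)}{mh_j}=(a-t)S_L(E)+o(1).
$$
So \eqref{equation:sum} is, up to $o(1)$, a quotient of Riemann sums, and in the limit it becomes
$$
S_{-K_X}(F)=c\,\frac{\int_0^1\big((a-t)S_L(E)+\frac t2\ord_E(R)\big)(a-t)^{n-1}dt}{\int_0^1(a-t)^{n-1}dt}.
$$
By \eqref{equation:lambda}, this is \eqref{equation:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:criterion}]
Since $V$ is Fano, the group $\mathrm{Pic}(V)$ is torsion free, so $\gamma^*(L)\cong L$ for every $\gamma\in\Gamma$.
Exactly two such isomorphisms carry $\gamma^*(f)$ to $f$, and they differ by a sign.
These lifts form an extension $\widehat{\Gamma}$ of $\Gamma$ by $\mumu_2$.
It is reductive and acts on $(V,L,f)$, so it acts on $X$, commuting with $G$.

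Let $F$ be a $(G\times\widehat{\Gamma})$-invariant prime divisor over $X$.
The divisor $E$ given by Proposition~\ref{proposition:main} is $\Gamma$-invariant, so $\beta_X(F)\geqslant c\,\beta_{V,\lambda R}(E)>0$.
Now apply Theorem~\ref{theorem:Zhuang}.
\end{proof}

\begin{corollary}
\label{corollary:klt}
Suppose that $V$ is K-semistable. Let $\Gamma\subset\mathrm{Aut}(V,R)$ be a reductive subgroup such that the non-klt locus of $(V,\frac a2R)$ contains no $\Gamma$-invariant irreducible closed subvariety.
Then $X$ is K-polystable. In particular, this is so if $(V,\frac a2R)$ is klt.
\end{corollary}

\begin{proof}
Since $\beta_V(E)=A_V(E)-aS_L(E)$, we have
\begin{equation}
\label{equation:interpolation}
\beta_{V,\lambda R}(E)=\Big(1-\frac{2\lambda}{a}\Big)\beta_V(E)+\frac{2\lambda}{a}\Big(A_V(E)-\frac a2\ord_E(R)\Big),
\end{equation}
where $0<\frac{2\lambda}{a}<1$. The first term is non-negative by Theorem~\ref{theorem:Fujita-Li}.
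If $E$ is $\Gamma$-invariant, then its center is not contained in the non-klt locus, so the second term is positive.
Thus Theorem~\ref{theorem:criterion} applies.
\end{proof}

\subsection*{Applications}
We can now treat the smooth varieties.

\begin{proof}[Proof of Theorem~\ref{theorem:double-spaces}]
The divisor $R$ is smooth and $\frac a2=\frac{n}{2r}<1$, so $(\mathbb{P}^{n-1},\frac a2R)$ is klt. Apply Corollary~\ref{corollary:klt}.
\end{proof}

Theorem~\ref{theorem:delta} follows from Theorem~\ref{theorem:double-spaces} by the next lemma.

\begin{lemma}
\label{lemma:only-Pn}
Under the assumptions of Theorem~\ref{theorem:delta}, one has $V\cong\mathbb{P}^{n-1}$ and $L\cong\mathcal{O}_{\mathbb{P}^{n-1}}(r)$ with $n>r>\frac n2$.
\end{lemma}

\begin{proof}
Write $-K_V\sim iH$ with $H$ ample and primitive in $\mathrm{Pic}(V)$, and put $e=H^{n-1}$.
Then $L=rH$ and $\mu L=qH$ for positive integers $r$ and $q$. Since $a=\frac ir>1$, we have $i\geqslant 2$.
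From $a^{n+1}-(a-1)^{n+1}>a(a^n-(a-1)^n)$ we get
$$
1>k_n(a,d,\mu)>\frac{ad\mu^{n-2}}{n+1}=\frac{iq^{n-2}e}{n+1},
$$
so $iq^{n-2}e\leqslant n$. As $2^{n-1}>n$, this forces $q=1$. Thus $H$ is very ample and $ie\leqslant n$.

The intersection of $n-2$ general members of $|H|$ is a smooth irreducible curve of degree $e$.
Projecting it birationally to a plane, we see that its genus $g$ is at most $\frac12(e-1)(e-2)$. By adjunction,
$$
(n-2-i)e=2g-2\leqslant e(e-3),
$$
that is, $i+e\geqslant n+1$. Hence $(i-1)(e-1)=ie-(i+e)+1\leqslant 0$, which gives $e=1$.
So $V\cong\mathbb{P}^{n-1}$ and $ad\mu^{n-2}=i=n$. Finally, \eqref{equation:lambda} gives
$$
a-2\lambda=\frac{\int_0^1(a-t)^ndt}{\int_0^1(a-t)^{n-1}dt}=\frac{n(a^{n+1}-(a-1)^{n+1})}{(n+1)(a^n-(a-1)^n)},
$$
so $k_n(a,d,\mu)=1-\frac{2\lambda}{a}+\lambda$. This is less than $1$ only if $a<2$, which means $r>\frac n2$.
\end{proof}

\begin{remark}
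The same argument covers all smooth threefolds in the families \textnumero 3.9, \textnumero 4.2 and \textnumero 3.19, whose K-polystability is known from \cite{Book,IltenSuess}.
The first family is the case $n=3$ of Theorem~\ref{theorem:double-spaces}. For the other two, let $n\geqslant3$ and let $R$ be smooth.
Then $R$ is irreducible and $S_L(R)=\frac1{2n}$.

If $a=2$ and $V$ is K-semistable, the second term in \eqref{equation:interpolation} is positive for $E\ne R$ and zero for $E=R$, while $\beta_V(R)=1-\frac1n>0$.
So $X$ is K-polystable. This covers \textnumero 4.2, and it extends Theorem~\ref{theorem:double-spaces} to $r=\frac n2$.

If $R\subset\mathbb{P}^{n-1}$ is a quadric, it is the only $\mathrm{PO}_n(\mathbb{C})$-invariant prime divisor over $\mathbb{P}^{n-1}$, and $\beta_{V,\lambda R}(R)=\frac12-\lambda+\frac{\lambda}{n}>0$.
This covers \textnumero 3.19 and its higher-dimensional analogues from \cite{Delcroix}.
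\end{remark}

\section{Proof of Theorem~\ref{theorem:4-2}}
\label{section:4-2}

Let $(s,t)$ be affine coordinates on $V=\mathbb{P}^1\times\mathbb{P}^1$.

In case (1), both components of $R$ are graphs of automorphisms of $\mathbb{P}^1$.
We may assume that the first one is $\{t=s\}$ and that they meet at $(0,0)$ and $(\infty,\infty)$.
Then the second one is $\{t=\kappa s\}$ with $\kappa\ne0,1$.
The involution $(s,t)\mapsto(1/s,\kappa/t)$ swaps the two components, and it swaps their two common points.

In case (2), we may assume that the four lines are $s=0$, $s=\infty$, $t=0$ and $t=\infty$.
The involution $(s,t)\mapsto(1/s,1/t)$ maps each of them to another one disjoint from it.

In both cases, no irreducible subvariety of $R$ is invariant under the involution.
The non-klt locus of $(V,\frac a2R)$ lies in $R$, so $X$ is K-polystable by Corollary~\ref{corollary:klt}.
Case (3) is contained in the following lemma.

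\begin{lemma}
\label{lemma:double}
Let $(V,L)$ be $(\mathbb{P}^1\times\mathbb{P}^1,\mathcal{O}(1,1))$ or $(\mathbb{P}^2,\mathcal{O}(2))$, and let $R=2C$ for a smooth curve $C\in|L|$.
Then $X$ is K-polystable.
\end{lemma}

\begin{proof}
The group $\Gamma=\mathrm{PGL}_2(\mathbb{C})$ acts on $V$ with two orbits, $C$ and $V\setminus C$.
So $C$ is the only $\Gamma$-invariant prime divisor over $V$.
We have $S_L(C)=\int_0^1(1-u)^2du=\frac13$. Since $a\leqslant2$ and $\lambda<\frac14$,
$$
\beta_{V,\lambda R}(C)=1-2\lambda-\frac{a-2\lambda}{3}=\frac{3-a-4\lambda}{3}>0.
$$
Now apply Theorem~\ref{theorem:criterion}.
\end{proof}

\begin{remark}
Here $(a,\lambda)$ is $(2,\frac{11}{56})$ or $(\frac32,\frac9{52})$, so $\beta_{V,\lambda R}(C)$ is $\frac1{14}$ or $\frac7{26}$.
These agree with the $\beta$-invariants that \cite[Sections 4 and 5]{CDFKM} computes on the threefolds by Zariski decomposition.
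\end{remark}

\section{Proof of Theorem~\ref{theorem:3-9}}
\label{section:3-9}

Now $V=\mathbb{P}^2$ and $\frac a2=\frac34$.

The log canonical threshold of a plane curve equals $1$ at a smooth point or a node, and it equals $\frac56$ at an ordinary cusp.
So in case (1) the pair $(\mathbb{P}^2,\frac34R)$ is klt, and $X$ is K-polystable by Corollary~\ref{corollary:klt}.

In cases (2) and (3), we have $R=C+C^\prime$, where $C$ is a smooth conic and $C^\prime$ is a reduced conic that cuts out on $C$ a divisor $2P+2Q$ with $P\ne Q$.
Choose coordinates such that $C=\{u_1u_2=u_3^2\}$, $P=[1:0:0]$ and $Q=[0:1:0]$.
The double line $u_3^2=0$ cuts out the same divisor on $C$, so $C^\prime=\{u_1u_2=\kappa u_3^2\}$ for some $\kappa\ne1$.
Away from $P$ and $Q$, the curve $R$ has at worst a node.
Hence the non-klt locus of $(\mathbb{P}^2,\frac34R)$ is contained in $\{P,Q\}$.
The involution $u_1\leftrightarrow u_2$ preserves $R$ and swaps $P$ and $Q$, so Corollary~\ref{corollary:klt} applies again.

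Case (4) is contained in Lemma~\ref{lemma:double}. This proves Theorem~\ref{theorem:3-9}.

\end{document}
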